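# Stable solitary waves for the three-dimensional Zakharov–Rubenchik system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitary waves of the Zakharov–Rubenchik system in $\mathbb R^3$, which describes a wave packet interacting with sound and contains the Zakharov system. Although the problem is mass-supercritical, we prove that it has orbitally stable solitary waves. They travel below the speed of sound and minimize the energy at fixed mass and momentum. We determine when the constrained energy is bounded from below, and in that regime we obtain stable global minimizers of every mass. In the opposite regime we obtain stable local minimizers under an explicit condition, which holds for any nonlinear coefficients once the dispersion is sufficiently anisotropic. For strong anisotropy we also prove uniqueness of the ground states and a sharp criterion for their stability.

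**Keywords:** Zakharov–Rubenchik system; solitary waves; stability.

**Mathematics Subject Classification:** 35Q55, 35A15, 35B35.

## 1. Introduction

This paper concerns the Zakharov–Rubenchik system [ZR] in three space dimensions. In normalized variables it is

$$
\begin{cases}
i\partial_tu+\Delta u=(\sigma|u|^2+n+D\partial_1\phi)u,\\
\partial_tn+\Delta_\beta\phi+D\partial_1|u|^2=0,\\
\partial_t\phi+n+|u|^2=0.
\end{cases}\tag{1.1}
$$

The function $u$ is complex valued, $n$ and $\phi$ are real valued, $x=(x_1,x')\in\mathbb R\times\mathbb R^2$, and $\Delta_\beta=\partial_1^2+\beta\Delta_{x'}$. The parameters are $\sigma\in\mathbb R$, $D\ge0$ and $\beta\ge0$. For $\sigma=D=0$ we recover the Zakharov system [Za], which is isotropic when $\beta=1$.

Let $\Lambda$ and $\mathcal T$ be the Fourier multipliers with symbols
$$\omega(\xi)=(\xi_1^2+\beta|\xi'|^2)^{1/2},\qquad \tau(\xi)=\xi_1/\omega(\xi)\in[-1,1],$$
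and let $\mathcal C=1+D\mathcal T$. With $V=n+i\Lambda\phi$, the system becomes

$$
i\partial_tu+\Delta u=(\sigma|u|^2+\operatorname{Re}\mathcal CV)u,\qquad i\partial_tV=\Lambda(V+\mathcal C|u|^2).\tag{1.2}
$$

The energy space for $U=(u,V)$ is $X=H^1(\mathbb R^3,\mathbb C)\times L^2(\mathbb R^3,\mathbb C)$. The energy, the mass, and the momentum in the direction $e_1$ are

$$E(U)=\|\nabla u\|_2^2+\frac\sigma2\|u\|_4^4+\frac12\|V\|_2^2+\langle V,\mathcal C|u|^2\rangle,$$
$$M(U)=\|u\|_2^2,\qquad P(U)=\operatorname{Im}\int\bar u\,\partial_1u+\frac12\langle\mathcal TV,V\rangle .$$

Local well-posedness in smoother spaces is due to Ponce and Saut [PS]; see also [LMS]. We need the following version, which we prove in Section 6 by the method of [BC, GTV].

**Proposition 1.1.** *Every datum in $X$ gives rise to a maximal solution of (1.2), continuous with values in $X$ and unique in the class described in Section 6. It conserves $E$, $M$ and $P$. It is global in any time direction in which it stays bounded in $X$.*

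A *solitary wave* is a solution of the form $\big(e^{i\lambda t}u(x-cte_1),V(x-cte_1)\big)$. For $|c|<1$, the second equation in (1.2) is solved by
$$V=V_c[u]:=-(1-c\mathcal T)^{-1}\mathcal C|u|^2 .$$
Writing $u=e^{icx_1/2}w$ and $\mu=\lambda-c^2/4$, the first equation becomes

$$-\Delta w+\mu w=(\mathcal K_c|w|^2)w,\tag{1.3}$$

where $\mathcal K_c$ has the symbol
$$k_c(\xi)=1-\sigma+\frac{(c+D)^2\tau^2}{1-c^2\tau^2}.$$

In one dimension, stable solitary waves are known for the Zakharov system [Wu, Oh] and for the Zakharov–Rubenchik system [Ol]. In two dimensions, the standing ground state of the Zakharov system is unstable [GM], and waves of small speed were recently constructed by Rialland [Ri].

In three dimensions, (1.3) scales like the mass-supercritical cubic Schrödinger equation, and the known results point towards instability (see [KRZ] for the physical discussion). Quintero and Cordero [QC] proved instability of the standing ground states. For the Zakharov system, the radial ground state lies on the border between scattering and unbounded growth [GNW, GN], and radial solutions of negative energy blow up [Me, Li]. To our knowledge, it has remained open whether (1.1) has a stable solitary wave for any choice of the parameters. We answer this question affirmatively.

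Our starting point is the work of Forcella, Luo, Yang and Yang [FLYY] on a mass-supercritical three-wave Schrödinger system; see also [BJ, So]. They prescribe two conserved quantities and bound the energy from below by a function of the gradient norm. The coupling term gives this function a well, and minimizing inside the well produces stable waves.

Their well exists because their coupling is mass-subcritical. Equation (1.3) has no such term, and we obtain the well from the momentum constraint instead. The attraction $k_c$ increases with the speed. At fixed momentum, a wave that narrows has to slow down, and this weakens the attraction that would drive its collapse.

To state the results, let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$ in $\mathbb R^3$. The supremum and the spherical mean of $k_c$ are

$$k^*(c)=1-\sigma+\frac{(c+D)^2}{1-c^2},\qquad \bar k(c)=1-\sigma+(c+D)^2\int_0^1\frac{t^2\,dt}{(1-c^2)t^2+\beta(1-t^2)}.$$

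Put
$$\sigma_*=\max\{1,D^2\},\qquad c_D=\min\{D,1/D\},$$
with $c_D=0$ if $D=0$. On $(-c_D,1)$ the function $k^*$ increases from $\sigma_*-\sigma$ to $+\infty$. We denote by $J=(c_0,1)$ the part of this interval where $k^*>0$. For $c\in J$, let

$$B_c(w)=\langle\mathcal K_c|w|^2,|w|^2\rangle,\qquad \Gamma(c)=\sup_{0\ne w\in H^1}\frac{B_c(w)}{\|w\|_2\|\nabla w\|_2^3},\qquad F(c)=\frac{16}{27\,\Gamma(c)^2}.\tag{1.4}$$

Finally, for $m>0$ and $p\in\mathbb R$, let
$$S(m,p)=\{U\in X: M(U)=m,\ P(U)=p\}.$$

**Definition 1.2.** A *ground state* of speed $c\in J$ and mass $m$ is a pair $(e^{icx_1/2}w,V_c[w])$, where $w$ attains $\Gamma(c)$ and satisfies $\|w\|_2^2=m$ and $\|\nabla w\|_2^2=3F(c)/m$. The set of these pairs is denoted by $\mathcal G_{c,m}$.

By Lemma 2.4, ground states exist and are solitary waves.

**Definition 1.3.** A nonempty set $\mathcal G\subset X$ is *orbitally stable* if for each $\varepsilon>0$ there is $\delta>0$ such that every solution with $\operatorname{dist}_X(U(0),\mathcal G)<\delta$ is global and satisfies $\operatorname{dist}_X(U(t),\mathcal G)<\varepsilon$ for all $t$. Otherwise it is *unstable*.

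Our first result treats the regime in which the energy has no lower bound.

**Theorem 1.** *Let $\sigma<\sigma_*$. Then $E$ is unbounded from below on every $S(m,p)$. Assume that there are $c_1<c_2$ in $J$ such that*

$$\sqrt{1-c_2}\;\bar k(c_2)>\sqrt{1-c_1}\;k^*(c_1).\tag{1.5}$$

*Set $F_1=\|Q\|_2^4/k^*(c_1)^2$ and $F_2=\|Q\|_2^4/\bar k(c_2)^2$. Let $m>0$ and $p$ satisfy*

$$\frac{F_2}{m(1-c_2)}+\frac{m(1+c_2)}4<p<\frac{F_1-F_2}{m(c_2-c_1)}+\frac{m(c_1+c_2)}4 .\tag{1.6}$$

*This range of $p$ is nonempty whenever $m^2<\frac4{c_2-c_1}\big(\frac{F_1}{1-c_1}-\frac{F_2}{1-c_2}\big)$, and the latter bound is positive. Then there is an open set $\mathcal O\subset X$ such that:*

(i) *$E$ attains its infimum on $S(m,p)\cap\mathcal O$, and the set $\mathcal G$ of minimizers consists of ground states and is compact up to translations;*

(ii) *$\mathcal G$ is orbitally stable.*

*Condition (1.5) can be met in each of the following cases:*

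(a) *$\sigma<\sigma_*$ and $D$ are arbitrary and $\beta$ is small enough, where $\beta\le1/14$ suffices if $\sigma=D=0$;*

(b) *$\beta$ and $D$ are arbitrary and $\sigma$ is close enough to $\sigma_*$, where $7/10\le\sigma<1$ suffices if $\beta=1$ and $D=0$.*

**Remark 1.4.** Case (a) includes the Zakharov system with anisotropic dispersion and no additional nonlinearity. We make no claim about the isotropic Zakharov system, that is, $\beta=1$ and $\sigma=D=0$.

**Remark 1.5.** The proof reduces the problem to finding a local minimum of

$$g_{m,p}(c)=\frac{F(c)}m-\frac{mc^2}4+cp,\qquad c\in J.\tag{1.7}$$

The link between stability and the convexity of such a function goes back to Shatah [Sh] and to Grillakis, Shatah and Strauss [GSS]. The passage from compactness to stability is due to Cazenave and Lions [CL]. Theorems 1 and 2 require neither uniqueness of ground states, nor spectral information, nor differentiability of $F$.

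In the complementary regime there is no restriction on the anisotropy or on the mass.

**Theorem 2.** *Let $\sigma\ge\sigma_*$. Then every solution of (1.2) is global and bounded in $X$, and $E$ is bounded from below on every $S(m,p)$. Moreover, let $m>0$ and*
$$p>p_0(m):=\inf_{c\in J}\Big(\frac{F(c)}{m(1-c)}+\frac{m(1+c)}4\Big).$$
*Then:*

(i) *$E$ attains its infimum on $S(m,p)$, and the set $\mathcal G$ of minimizers consists of ground states and is compact up to translations;*

(ii) *$\mathcal G$ is orbitally stable;*

(iii) *as $p\to\infty$ with $m$ fixed, the speeds of the minimizers tend to $c_0$.*

**Remark 1.6.** If $\sigma\ge1+D^2$, the energy is nonnegative by (2.2) with $c=0$, so the system may be called defocusing. It still has stable solitary waves of arbitrarily small mass. If $\sigma_*\le\sigma<1+D^2$, then $c_0<0$, and the energy of the stable waves tends to $-\infty$ as $p\to\infty$.

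For strong anisotropy we can decide the stability of individual waves. An *orbit* is the set of all translations and phase rotations of one element of $X$.

**Theorem 3.** *Let $\sigma$ and $D$ be arbitrary, and let $J_0\subset J$ be a compact interval. There is $\beta_0>0$ such that, for $0\le\beta\le\beta_0$, $c\in J_0$ and $m>0$:*

(i) *$\mathcal G_{c,m}$ is a single orbit, $F$ is of class $C^2$ near $J_0$, and $F\to\|Q\|_2^4/(k^*)^2$ in $C^2(J_0)$ as $\beta\to0$;*

(ii) *$\mathcal G_{c,m}$ is orbitally stable if $F''(c)>m^2/2$;*

(iii) *$\mathcal G_{c,m}$ is unstable if $F''(c)<m^2/2$.*

**Corollary 1.** *Let $\sigma=D=0$, $0<c<1$ and $m>0$. For $\beta=0$, and for all sufficiently small $\beta>0$, the ground state of speed $c$ and mass $m$ is orbitally stable if*
$$m^2<8\|Q\|_2^4\,(3c^2-1),$$
*and it is unstable if the reverse strict inequality holds.*

**Remark 1.7.** For $\beta=\sigma=D=0$ the ground states are explicit:
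$$w=\sqrt{\mu(1-c^2)}\,Q(\sqrt\mu\,x),\qquad n=-\frac{w^2}{1-c^2}.$$
If $m<4\|Q\|_2^2$, their momentum $\frac{mc}2+\frac4m\|Q\|_2^4\,c(1-c^2)$ first increases and then decreases with $c$. Hence, for an interval of values of $p$, the set $S(m,p)$ contains two of these orbits. The faster one is stable. The slower one has higher energy and is unstable, like the excited state in [FLYY].

### 1.1. Physical background and motivations

Zakharov and Rubenchik derived their system as a general description of a high-frequency wave packet in a medium that carries sound. A two-dimensional version arises for water waves [BR]. In the case of elliptic dispersion, the system reads

$$
\begin{cases}
i\partial_t\psi+d_1\partial_1^2\psi+d_2\Delta_{x'}\psi=\big(q|\psi|^2+W(\rho+D_0\partial_1\varphi)\big)\psi,\\
\partial_t\rho+\Delta\varphi+D_0\partial_1|\psi|^2=0,\\
\partial_t\varphi+v_s^2\rho+|\psi|^2=0,
\end{cases}
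$$

with $d_1,d_2,W,v_s>0$. Here $\psi$ is the envelope, $\rho$ the density fluctuation and $\varphi$ the velocity potential. The group velocity term has been removed by multiplying $\psi$ by a plane wave.

A rescaling, and if necessary a reflection in $x_1$, gives (1.1) with
$$\beta=d_1/d_2,\qquad \sigma=qv_s^2/W,\qquad D=|D_0|v_s .$$
Thus $\beta$ is the ratio of dispersion to diffraction, and $c$ is measured in units of the sound speed. The limit $\beta=0$ describes sound propagating in one direction only, as along a strong magnetic field.

### 1.2. Notations

Integrals are over $\mathbb R^3$ unless stated otherwise, and $\|\cdot\|_q$ is the $L^q$ norm. We write $\langle f,g\rangle=\operatorname{Re}\int f\bar g$, also for pairs of functions and for dualities. The Fourier transform is unitary. We abbreviate $g_{m,p}$ to $g$ when $m$ and $p$ are fixed.

## 2. Preliminaries

We use two classical facts. First, by [We1, We2, Kw],

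$$\|w\|_4^4\le\Gamma_0\|w\|_2\|\nabla w\|_2^3,\qquad \Gamma_0=\frac4{3\sqrt3\,\|Q\|_2^2}.\tag{2.1}$$

Equality holds exactly for the multiples of the dilates and translates of $Q$. The kernel of $-\Delta+1-3Q^2$ is spanned by the functions $\partial_jQ$.

Second, by [Lio], a bounded sequence in $H^1$ that does not tend to zero in $L^4$ has, after translations, a subsequence with a nonzero weak limit.

We measure the gradient by the quantity
$$R(u)=\frac13\Big(\|u\|_2^2\|\nabla u\|_2^2-\Big(\operatorname{Im}\int\bar u\,\partial_1u\Big)^2\Big).$$

**Lemma 2.1.** *Let $|c|<1$ and $U=(u,V)\in X$ with $u\neq0$. Set $\ell=M^{-1}\operatorname{Im}\int\bar u\,\partial_1u$ and $w=e^{-i\ell x_1}u$. Then $3R(u)=\|w\|_2^2\|\nabla w\|_2^2>0$, and*

$$E-cP+\frac{c^2}4M=\|\nabla w\|_2^2-\frac12B_c(w)+M\Big(\ell-\frac c2\Big)^2+\frac12\big\|(1-c\mathcal T)^{1/2}(V-V_c[u])\big\|_2^2.\tag{2.2}$$

*In particular, a set on which $E$ and $R$ are bounded above, and $M$ lies between two positive constants, is bounded in $X$.*

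*Proof.* We have $\|\nabla u\|_2^2=\|\nabla w\|_2^2+M\ell^2$. This gives the formula for $R$ and accounts for the quadratic terms in $u$.

With $\rho=|u|^2$, the terms containing $V$ are
$$\frac12\langle(1-c\mathcal T)V,V\rangle+\langle V,\mathcal C\rho\rangle=\frac12\big\|(1-c\mathcal T)^{1/2}(V-V_c[u])\big\|_2^2-\frac12\int\frac{(1+D\tau)^2}{1-c\tau}|\hat\rho|^2 .$$
Since $|\hat\rho|$ is even and $\tau$ is odd, the last symbol may be replaced by its even part, which is $k_c+\sigma$. This proves (2.2).

For the final assertion, take $c=0$. The bounds on $R$ and $M$ control $w$ in $H^1$, and then (2.2) controls $\ell$ and $V$. ∎

Quotients like the one in (1.4) appear for the Davey–Stewartson and dipolar equations [PSSW, AS]. We need the compactness of their maximizing sequences.

**Lemma 2.2.** *Let $k$ be a bounded, real, even symbol, and let $B(w)=\int k\,|\widehat{|w|^2}|^2$. Suppose that the best constant $\Gamma$ in $B(w)\le\Gamma\|w\|_2\|\nabla w\|_2^3$ is positive. If*
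$$\|w_j\|_2\to a>0,\qquad\|\nabla w_j\|_2\to b>0,\qquad B(w_j)\to\Gamma ab^3,$$
*then, after translations, a subsequence converges in $H^1$ to a maximizer.*

*Proof.* Since $|B(w)|\le\|k\|_\infty\|w\|_4^4$, we may assume that $w_j\rightharpoonup w\ne0$. Put $r_j=w_j-w$. Then $|r_j|^2\rightharpoonup0$ in $L^2$, so $\|wr_j\|_2\to0$ and
$$B(w_j)=B(w)+B(r_j)+o(1).$$
Let $s=\|w\|_2^2/a^2$ and $t=\|\nabla w\|_2^2/b^2$, both in $(0,1]$. It follows that
$$1\le s^{1/2}t^{3/2}+(1-s)^{1/2}(1-t)^{3/2}.$$
If $t<1$, the right-hand side is strictly less than $\sqrt{st}+\sqrt{(1-s)(1-t)}\le1$. Hence $t=1$, and then $s=1$. The convergence is therefore strong. ∎

**Lemma 2.3.** *For $c\in J$, the constant $\Gamma(c)$ is positive and attained. The function $F$ is continuous and strictly decreasing on $J$, and*

$$\frac{\|Q\|_2^4}{k^*(c)^2}\le F(c)\le\frac{\|Q\|_2^4}{\bar k(c)^2},\tag{2.3}$$

*where the upper bound requires $\bar k(c)>0$. Moreover $F(1^-)=0$, and $F(c_0^+)=\infty$ if $\sigma\ge\sigma_*$.*

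*Proof.* Let $f\ne0$ be a real Schwartz function and $f_\varepsilon(x)=\varepsilon f(x_1,\varepsilon x')$. For $h\in C([0,1])$, dominated convergence gives

$$\varepsilon^{-2}\int h(\tau^2)\,|\widehat{f_\varepsilon^2}|^2\longrightarrow h(1)\|f\|_4^4\qquad(\varepsilon\to0).\tag{2.4}$$

As $k^*(c)>0$, this shows that $\Gamma(c)>0$. The quotient in (1.4) is invariant under dilations and under multiplication by constants, so Lemma 2.2 provides a maximizer.

By (2.1),
$$|\Gamma(c)-\Gamma(\tilde c)|\le\Gamma_0\|k_c-k_{\tilde c}\|_\infty,$$
which gives continuity. For $c\in J$,
$$\partial_ck_c=\frac{2\tau^2(c+D)(1+cD\tau^2)}{(1-c^2\tau^2)^2}>0\quad\text{a.e.}$$
Testing with a maximizer shows that $\Gamma$ is strictly increasing.

Next, $\Gamma(c)\le\Gamma_0k^*(c)$ by (2.1). Testing with the radial function $Q$ gives $\Gamma(c)\ge\Gamma_0\bar k(c)$. These two bounds are (2.3).

Finally, $\bar k(c)\to\infty$ as $c\to1$ by monotone convergence, and $k^*(c_0^+)=0$ when $\sigma\ge\sigma_*$. ∎

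**Lemma 2.4.** *Let $c\in J$ and $m>0$. The set $\mathcal G_{c,m}$ is nonempty. Let $U$ be one of its elements, with profile $w$.*

(i) *The function $w$ solves (1.3) with $\mu=F(c)/m^2$. It belongs to every $H^s$, decays exponentially, and is positive up to a constant phase.*

(ii) *There is a smooth function $\widetilde F\ge F$, defined near $c$, such that $\widetilde F(c)=F(c)$ and*
$$P(U)=\frac{mc}2-\frac{\widetilde F'(c)}m.\tag{2.5}$$

*Proof.* A maximizer can be rescaled to have the required norms, so $\mathcal G_{c,m}\neq\emptyset$. With these norms,
$$B_c(w)=\tfrac43\|\nabla w\|_2^2=4F(c)/m,$$
and the Euler–Lagrange equation is (1.3) with $\mu=F(c)/m^2$.

Since $|w|^2\in H^{1/2}$, the potential $\mathcal K_c|w|^2$ lies in $H^{1/2}\subset L^3$. Hence $w\in H^2$, and by iteration $w\in H^s$ for all $s$. The potential then vanishes at infinity, which gives exponential decay.

The function $|w|$ is also a maximizer, with the same norms. It is therefore a nonnegative eigenfunction of $-\Delta-\mathcal K_c|w|^2$ for the eigenvalue $-\mu$. This eigenvalue must be the lowest one, so it is simple, and (i) follows.

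For (ii), set
$$\widetilde F(s)=\frac{16}{27}\,\frac{\|w\|_2^2\|\nabla w\|_2^6}{B_s(w)^2}.$$
Then $\widetilde F\ge F$ near $c$, with equality at $c$, and $\widetilde F'(c)=-\frac m2\partial_sB_s(w)|_{s=c}$. On the other hand,
$$P(U)=\frac{mc}2+\frac12\int\frac{\tau(1+D\tau)^2}{(1-c\tau)^2}\,|\widehat{|w|^2}|^2=\frac{mc}2+\frac12\partial_sB_s(w)\big|_{s=c}.\qquad∎$$

The next lemma is our lower bound for the energy in terms of the gradient. The speed is chosen according to the size of the gradient.

**Lemma 2.5.** *Let $U\in S(m,p)$ and $c\in J$ satisfy $R(u)=F(c)$. Then, with $\ell$ and $w$ as in Lemma 2.1,*

$$
\begin{aligned}
E(U)=g_{m,p}(c)&+\frac12\Big(\Gamma(c)\|w\|_2\|\nabla w\|_2^3-B_c(w)\Big)\\
&+m\Big(\ell-\frac c2\Big)^2+\frac12\big\|(1-c\mathcal T)^{1/2}(V-V_c[u])\big\|_2^2 .
\end{aligned}\tag{2.6}
$$

*Hence $E(U)\ge g_{m,p}(c)$, with equality if and only if $U\in\mathcal G_{c,m}$.*

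*Proof.* The assumption says that $\|\nabla w\|_2^2=3F(c)/m$. Therefore $\Gamma(c)\|w\|_2\|\nabla w\|_2^3=4F(c)/m$, and (2.6) follows from (2.2). The last three terms are nonnegative, and they all vanish exactly on $\mathcal G_{c,m}$. ∎

## 3. Proof of Theorem 1

### 3.1. Minimization in a well

The following result holds for all values of the parameters.

**Proposition 3.1.** *Let $m>0$, $p\in\mathbb R$, and let $c_-<c_+$ in $J$ satisfy*
$$\gamma:=\min_{[c_-,c_+]}g<\min\{g(c_-),g(c_+)\}.$$
*Let $\Sigma$ be the set of minimum points of $g$ in $[c_-,c_+]$, and let*
$$\mathcal O=\{U\in X: F(c_+)<R(u)<F(c_-)\}.$$
*Then the minimum of $E$ on $S(m,p)\cap\mathcal O$ equals $\gamma$, and the set of minimizers is $\mathcal G=\bigcup_{c\in\Sigma}\mathcal G_{c,m}$. This set is compact up to translations and orbitally stable.*

*Proof.* **Step 1: the minimizers.** If $U\in S(m,p)\cap\mathcal O$, then $R(u)=F(c)$ for some $c\in(c_-,c_+)$. By Lemma 2.5, $E(U)\ge\gamma$, and equality forces $U\in\mathcal G$.

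Conversely, let $c\in\Sigma$ and $U\in\mathcal G_{c,m}$. Then $R(u)=F(c)$, so $U\in\mathcal O$. With $\widetilde F$ as in Lemma 2.4, the smooth function
$$s\mapsto\frac{\widetilde F(s)}m-\frac{ms^2}4+sp$$
lies above $g$ and touches it at the interior minimum point $c$. Its derivative therefore vanishes at $c$. By (2.5), this means that $P(U)=p$. Lemma 2.5 now gives $E(U)=\gamma$.

**Step 2: compactness.** Let $U_j\in\mathcal O$ satisfy
$$m_j:=M(U_j)\to m,\qquad p_j:=P(U_j)\to p,\qquad E(U_j)\to\gamma.$$
Choose $s_j\in(c_-,c_+)$ with $R(u_j)=F(s_j)$. Along a subsequence, $s_j\to c$, so $g_{m_j,p_j}(s_j)\to g(c)\ge\gamma$.

Apply (2.6) to $U_j$. We find that $c\in\Sigma$ and that the last three terms tend to zero. Thus
$$\ell_j\to c/2,\qquad \|V_j-V_{s_j}[u_j]\|_2\to0 .$$
Since $\|k_{s_j}-k_c\|_\infty\to0$, the sequence $w_j$ satisfies the assumptions of Lemma 2.2 for $B_c$. After translations, and along a further subsequence, $w_j$ converges in $H^1$ to a maximizer with the norms required in Definition 1.2.

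The translations produce constant phase factors in $u_j=e^{i\ell_jx_1}w_j$, which we may assume to converge. Hence the translates of $U_j$ converge in $X$ to an element of $\mathcal G_{c,m}$. In particular, $\mathcal G$ is compact up to translations.

**Step 3: stability.** Let $U_j(t)$ be solutions with $\operatorname{dist}_X(U_j(0),\mathcal G)\to0$. Their conserved quantities satisfy $m_j\to m$, $p_j\to p$ and $E_j\to\gamma$. For large $j$ we have $U_j(0)\in\mathcal O$, and also
$$E_j<\min\{g_{m_j,p_j}(c_-),\,g_{m_j,p_j}(c_+)\}.$$
By Lemma 2.5, $R(u_j(t))$ can never equal $F(c_-)$ or $F(c_+)$. So $U_j(t)$ stays in $\mathcal O$. It is bounded by Lemma 2.1, and global by Proposition 1.1.

For any sequence of times $t_j$, Step 2 applies to $U_j(t_j)$ and to each of its subsequences. Hence $\operatorname{dist}_X(U_j(t_j),\mathcal G)\to0$, which is orbital stability. ∎

### 3.2. Proof of Theorem 1

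We first show that the energy has no lower bound. Let $w$ be real with $\|w\|_2^2=m$, and set $u=e^{ipx_1/m}w$. With the convention $\operatorname{sgn}0=1$, define
$$\hat V=-\operatorname{sgn}(1+D\tau)\max\{1,D|\tau|\}\,\widehat{w^2}.$$
Then $|\hat V|$ is even, so $(u,V)\in S(m,p)$. Using $|1+y|+|1-y|=2\max\{1,|y|\}$, we obtain
$$E(u,V)=\frac{p^2}m+\|\nabla w\|_2^2-\frac12\int\big(\max\{1,D^2\tau^2\}-\sigma\big)|\widehat{w^2}|^2 .$$
Since $\sigma<\sigma_*$, (2.4) provides a $w$ for which the last integral is positive. Under the dilation $w\mapsto s^{3/2}w(s\,\cdot)$, this integral grows like $s^3$ and the gradient term like $s^2$. Hence $E\to-\infty$.

Now assume (1.5). It implies $F_1/(1-c_1)>F_2/(1-c_2)$. Comparing the two ends of (1.6) gives the stated condition on $m$.

By (2.3), $F(c_1)\ge F_1$ and $F(c_2)\le F_2$. The upper bound in (1.6) therefore gives $g(c_2)<g(c_1)$. The lower bound gives
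$$g(c_2)<p-\frac m4=g(1^-).$$
Proposition 3.1 applies with $c_-=c_1$ and $c_+$ close to $1$. This proves (i) and (ii).

It remains to check (a) and (b). Here $c_0=-c_D\le0$. Since (1.5) is a strict inequality, we may let $c_1$ decrease to $c_0$ when verifying it.

(a) Take $c_1=0$ and $c_2=\sqrt{1-\beta_1}$, where $0<\beta_1<1$. For $\beta\le\beta_1$,
$$\bar k(c_2)\ge1-\sigma+\frac{(c_2+D)^2}{3\beta_1},\qquad 1-c_2\ge\frac{\beta_1}2 .$$
So (1.5) holds when $\beta_1$ is small. If $\sigma=D=0$ and $\beta_1=1/14$, then $k^*(0)=1$ and
$$(1-c_2)\bar k(c_2)^2\ge\frac1{28}\Big(\frac{16}3\Big)^2>1.$$

(b) Fix $c_2$ so close to $1$ that $\bar k(c_2)\ge1$ for all $\sigma\le\sigma_*$. Since $k^*(c_0^+)=\sigma_*-\sigma$, condition (1.5) holds for $\sigma$ near $\sigma_*$. If $\beta=1$ and $D=0$, then $\bar k(c)=c^{-1}\operatorname{artanh}c-\sigma$. With $c_1=0$ and $c_2=4/5$, the condition becomes
$$\tfrac54\log3-\sigma>\sqrt5\,(1-\sigma),$$
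which is true for $7/10\le\sigma<1$. ∎

## 4. Proof of Theorem 2

By Lemma 2.3, $F$ is now a bijection from $J$ onto $(0,\infty)$. Every $U\in S(m,p)$ therefore satisfies $R(u)=F(c)$ for exactly one $c\in J$. Lemma 2.5 gives

$$E(U)\ge g(c)\ge\frac{R(u)}m-\frac m4-|p|.\tag{4.1}$$

Thus $E$ is bounded from below on $S(m,p)$, and $R$ is bounded along each solution with $u\ne0$. By Lemma 2.1 and Proposition 1.1, such solutions are bounded and global. If $u=0$, then $V$ is a free wave.

The condition $p>p_0(m)$ says that $g(c)<p-m/4=g(1^-)$ for some $c\in J$. Also $g(c_0^+)=\infty$. Hence $g$ attains its minimum $\gamma$ over $J$, and there are $c_-<c_+$ in $J$ such that $g>\gamma$ outside $(c_-,c_+)$.

By (4.1), $E>\gamma$ on $S(m,p)\setminus\mathcal O$. The minimizers given by Proposition 3.1 are therefore exactly the global minimizers. This proves (i) and (ii).

For (iii), fix a small $\varepsilon>0$. For $c\ge c_0+2\varepsilon$ and $p>0$,
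$$g(c)-g(c_0+\varepsilon)\ge\varepsilon p-\frac{F(c_0+\varepsilon)}m-\frac m4 .$$
The right-hand side is positive for large $p$, so all minimum points of $g$ lie below $c_0+2\varepsilon$. ∎

## 5. Proof of Theorem 3

### 5.1. Uniqueness and regularity of the branch

We call a profile *normalized* if its mass is $\sqrt{F(c)}$, so that $\mu=1$. The profiles of mass $m$ are obtained from the normalized ones by

$$w\mapsto\sqrt\mu\,w(\sqrt\mu\,\cdot),\qquad\mu=F(c)/m^2.\tag{5.1}$$

**Lemma 5.1.** *Let $\bar c\in J$. For $(c,\beta)$ near $(\bar c,0)$, there is a normalized profile $w_{c,\beta}>0$ which is unique up to phase and translation, and even in $x_2$ and in $x_3$. The map $(c,\beta)\mapsto w_{c,\beta}\in H^1$ is continuous, together with its first two derivatives in $c$.*

*Proof.* Let $\bar Q=Q/\sqrt{k^*(\bar c)}$. As $(c,\beta)\to(\bar c,0)$, both bounds in (2.3) tend to $\|\bar Q\|_2^4$. Normalized profiles satisfy
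$$\|w\|_4^4\ge\frac{B_c(w)}{k^*(c)}=\frac{4\sqrt{F(c)}}{k^*(c)},$$
so they are asymptotically optimal in (2.1). By Lemmas 2.2 and 2.4, they converge to $\bar Q$ in $H^1$, up to phase and translation.

Let $H_\perp$ be the space of real $H^1$ functions that are $H^1$-orthogonal to all $\partial_jQ$, and let $\Pi$ be the orthogonal projection onto it. After a further small translation, each positive normalized profile belongs to $H_\perp$, is close to $\bar Q$, and solves
$$\Xi(w,c,\beta):=\Pi\big(w-(1-\Delta)^{-1}[(\mathcal K_cw^2)w]\big)=0 .$$

The map $\Xi$ is smooth in $(w,c)$. By dominated convergence, $\mathcal K_c$ and its derivatives in $c$ are strongly continuous on $L^2$ as functions of $(c,\beta)$. The derivative $D_w\Xi$ is even continuous in operator norm, because $h\mapsto wh$ is compact from $H^1$ to $L^2$.

At $(\bar Q,\bar c,0)$, this derivative is $(1-\Delta)^{-1}(-\Delta+1-3Q^2)$, which is an isomorphism of $H_\perp$. The implicit function theorem gives a unique solution $w_{c,\beta}$ near $\bar Q$. Implicit differentiation gives the continuity of its derivatives in $c$.

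Normalized profiles exist, so they coincide with $w_{c,\beta}$ up to phase and translation. Evenness follows from uniqueness. ∎

We have $F(c)=\|w_{c,\beta}\|_2^4$, and $F=\|Q\|_2^4/(k^*)^2$ when $\beta=0$. Covering $J_0$ by finitely many intervals proves (i).

### 5.2. Stability

Suppose that $F''(c)>m^2/2$, and take $p=mc/2-F'(c)/m$. Then $g'(c)=0$ and $g''(c)>0$. Proposition 3.1, applied on a small interval around $c$, gives $\Sigma=\{c\}$. This proves (ii).

### 5.3. Instability

We use a Lyapunov functional of the type introduced in [GSS, GR]. Suppose that $F''(c)<m^2/2$.

Let $\Phi=\Phi_{c,m}=(\varphi,\Psi)$ be the ground state obtained from $w_{c,\beta}$ through (5.1). It is a critical point of
$$I=E-cP+\lambda M,\qquad\lambda=\frac{F(c)}{m^2}+\frac{c^2}4 .$$
On the hypersurface $\mathcal N=\{R(u)=F(c)\}$, Lemma 2.5 gives

$$I(U)\ge F(c)\Big(\frac1{M(U)}+\frac{M(U)}{m^2}\Big)\ge\frac{2F(c)}m=I(\Phi).\tag{5.2}$$

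Equation (1.2) can be written as $\partial_tU=\mathcal JE'(U)$, with the skew-symmetric operator $\mathcal J(f,h)=(-\frac i2f,-i\Lambda h)$. For $\vartheta=(\theta,z)$, put
$$G_\vartheta U=(e^{i\theta}u(\cdot-z),V(\cdot-z)).$$
The generators of this group are $L_0U=(iu,0)$ and $L_jU=-\partial_jU$ for $j=1,2,3$. Note that $\mathcal JM'(U)=-L_0U$ and $\mathcal JP'(U)=L_1U$.

**Step 1: a negative direction.** By Lemma 5.1 and the decay of the profile, $\Phi$ has partial derivatives in $X$ with respect to $c$ and $m$. Differentiating $I'(\Phi)=0$, and evaluating all derivatives at $\Phi$, we get
$$I''\partial_c\Phi=P'-(\partial_c\lambda)M',\qquad I''\partial_m\Phi=\frac{2F(c)}{m^3}M'.$$
We know that $M(\Phi)=m$, and (2.5) gives $P(\Phi)=mc/2-F'(c)/m$. Hence the matrix of $I''$ on the pair $(\partial_c\Phi,\partial_m\Phi)$ is diagonal, with the positive entries
$$\frac m2-\frac{F''(c)}m\qquad\text{and}\qquad\frac{2F(c)}{m^3}.$$

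On the other hand, (2.2) gives $I(s\varphi,s^2\Psi)=(s^2-s^4/2)B_c(\varphi)$. So $I''$ is negative in the direction $(\varphi,2\Psi)$. Subtract from this vector its $I''$-orthogonal projection onto the span of $\partial_c\Phi$ and $\partial_m\Phi$. We obtain $y\in X$, even in $x_2$ and $x_3$, such that

$$\langle I''y,y\rangle<0,\qquad\langle M',y\rangle=\langle P',y\rangle=0.\tag{5.3}$$

A dense subspace meets a closed subspace of finite codimension in a dense subset. We may therefore assume that $y=\mathcal J\zeta$, where $\zeta$ is even in $x_2$ and $x_3$ and $\hat\zeta\in C_c^\infty(\{\xi_1\ne0\})$. Then

$$\langle\zeta,L_j\Phi\rangle=0,\qquad j=0,\dots,3.\tag{5.4}$$

This follows from (5.3) for $j=0,1$, and from parity for $j=2,3$. Finally, $y$ is transversal to $\mathcal N$, since (5.2) makes $I''$ nonnegative on the tangent space of $\mathcal N$.

**Step 2: the functional.** Let $\chi_j$ be $L_j\Phi$ with its second component replaced by zero. These four vectors are smooth and linearly independent.

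On a small neighborhood $\mathcal U$ of the orbit of $\Phi$, the implicit function theorem defines an equivariant map $\vartheta(U)$ through the conditions $\langle U,G_\vartheta\chi_j\rangle=0$. Set
$$A(U)=\langle U,G_{\vartheta(U)}\zeta\rangle.$$
This functional is bounded on $\mathcal U$ and invariant under $G_\vartheta$. It is of class $C^1$ even for the topology of $H^{-1}\times H^{-1}$, and
$$A'(U)=G_{\vartheta(U)}\Big(\zeta+\sum_ja_j(U)\chi_j\Big).$$
The coefficients $a_j$ are continuous and invariant, and they vanish at $\Phi$ by (5.4).

Thus $q(U):=\mathcal JA'(U)$ is continuous with values in $X$, and $q(\Phi)=y$. By invariance, $\langle A'(U),L_jU\rangle=0$. Along a solution in $\mathcal U$ we therefore have

$$\frac d{dt}A(U)=\langle A'(U),\mathcal JI'(U)\rangle=-\langle I'(U),q(U)\rangle.\tag{5.5}$$

**Step 3: exit from the neighborhood.** By Step 1, we can choose $s_0\in(0,1)$ and then shrink $\mathcal U$ so that two properties hold for all $U\in\mathcal U$. The function $s\mapsto I(U+sq(U))$ is concave on $[-s_0,s_0]$, and $U+sq(U)\in\mathcal N$ for some $s$ in this interval. By (5.2),
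$$I(\Phi)\le I(U)+|\langle I'(U),q(U)\rangle| .$$

Take $U(0)=\Phi+\varepsilon y$ with $\varepsilon>0$ small. Then $\delta:=I(\Phi)-I(U(0))>0$. Since $I$ is conserved, (5.5) gives $|\frac d{dt}A(U(t))|\ge\delta$ as long as the solution stays in $\mathcal U$. This derivative is continuous, so it keeps its sign. As $A$ is bounded on $\mathcal U$, the solution must leave $\mathcal U$ in finite time. This proves (iii). ∎

### 5.4. Proof of Corollary 1

For $\sigma=D=0$ we have $J=(0,1)$ and $k^*(c)=(1-c^2)^{-1}$. By Theorem 3(i),
$$F''(c)\to4\|Q\|_2^4(3c^2-1)\qquad(\beta\to0),$$
with equality when $\beta=0$. The conclusion follows from (ii) and (iii). ∎

## 6. Proof of Proposition 1.1

We solve the equation in $H^{3/4}\times L^2$ and then recover the $H^1$ regularity from the energy. A similar indirect argument is used in [BGHN].

With $\eta$ the time frequency, define
$$\|u\|_{Y^{s,b}}=\|\langle\xi\rangle^s\langle\eta+|\xi|^2\rangle^b\,\tilde u\|_{L^2},\qquad\|V\|_{Z^b}=\|\langle\eta+\omega(\xi)\rangle^b\,\tilde V\|_{L^2}.$$
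Fix $b'=15/32$ and $b=33/64$. The uniqueness class consists of the solutions that belong to $Y^{3/4,b}\times Z^b$ locally in time.

We use the standard linear estimates of [GTV, Section 2]. Since $0\le b'<1/2<b$ and $b+b'<1$, the Duhamel operator on $[-T,T]$, $T\le1$, maps $Y^{s,-b'}$ to $Y^{s,b}$ and $Z^{-b'}$ to $Z^b$, with norm at most $CT^{1-b-b'}$. Moreover, $Y^{0,b}$ embeds into all admissible Strichartz spaces.

Sobolev's inequality in time, and interpolation of the Strichartz embeddings with $Y^{0,0}=L^2_tL^2_x$, give

$$Z^{b'},\,Y^{0,b'}\subset L_t^{32}L_x^2,\qquad Y^{0,b'}\subset L_t^{64/31}L_x^4\cap L_t^{32/15}L_x^{9/2}.\tag{6.1}$$

The interpolation parameters are $25/32$ and $43/48$, respectively.

**Lemma 6.1.** *The following estimates hold:*
$$\|(\operatorname{Re}\mathcal CV)u\|_{Y^{3/4,-b'}}\lesssim\|V\|_{Z^b}\|u\|_{Y^{3/4,b}},$$
$$\|\Lambda\mathcal C(u_1\bar u_2)\|_{Z^{-b'}}\lesssim\prod_{j=1}^2\|u_j\|_{Y^{3/4,b}},\qquad \|u_1\bar u_2u_3\|_{Y^{3/4,-b'}}\lesssim\prod_{j=1}^3\|u_j\|_{Y^{3/4,b}}.$$

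*Proof.* Let $u_1,u_2$ be localized at inhomogeneous dyadic frequencies $N_1\le N_2$. Suppose that they have norm one in $Y^{0,b'}$, and that $V$ has norm one in $Z^{b'}$. Let $\Theta$ be the modulus of $\iint Vu_1\bar u_2$ or of $\iint\bar Vu_1\bar u_2$. Hölder's inequality and (6.1) give

$$\Theta\lesssim\|V\|_{L^{32}L^2}\|u_1\|_{L^{64/31}L^4}\|u_2\|_{L^{64/31}L^4}\lesssim1.\tag{6.2}$$

Suppose that $N_2\gg N_1$. Since $\omega(\xi)\lesssim|\xi|$, one of the three factors must have modulation $\gtrsim N_2^2$. The $L^2_tL^2_x$ norm of that part is $\lesssim N_2^{-15/16}$. According as this factor is $V$, $u_2$ or $u_1$, we use
$$\|V\|_{L^2L^2}\|u_1\|_{L^{32/15}L^\infty}\|u_2\|_{L^{32}L^2},$$
$$\|V\|_{L^{32}L^2}\|u_1\|_{L^{32/15}L^\infty}\|u_2\|_{L^2L^2},$$
$$\|V\|_{L^{32}L^2}\|u_1\|_{L^2L^{18/5}}\|u_2\|_{L^{32/15}L^{9/2}}.$$
In each case, (6.1) and Bernstein's inequality yield

$$\Theta\lesssim N_2^{-15/16}N_1^{2/3}.\tag{6.3}$$

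The first two estimates now follow by duality and dyadic summation.

For the first, use (6.2) and Schur's test when the output frequency is at most comparable to the frequency of $u$. Otherwise use (6.3), which leaves the summable factor $N_2^{-3/16}N_1^{-1/12}$.

For the second, the operator $\Lambda\mathcal C$ costs a factor $N_2$. Then (6.2) leaves $N_2^{-1/2}$ when $N_1\sim N_2$, and (6.3) leaves $N_2^{-11/16}N_1^{-1/12}$ when $N_1\ll N_2$.

For the third estimate, the dual of (6.1) gives $L_t^{32/31}H^{3/4}\subset Y^{3/4,-b'}$. The Strichartz and Sobolev inequalities give
$$Y^{3/4,b}\subset L^\infty_tH^{3/4}\cap L_t^{64/31}L_x^\infty .$$
The product estimate in $H^{3/4}\cap L^\infty$ concludes the proof. ∎

By Lemma 6.1, the Duhamel map is a contraction on a ball of $Y^{3/4,b}\times Z^b$, on a time interval depending only on the $H^{3/4}\times L^2$ norm of the data. This gives existence, uniqueness and the continuation criterion in $H^{3/4}\times L^2$.

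Now let the datum belong to $X$, and let $\Pi_N$ be the projection onto frequencies $|\xi|\le N$. Consider
$$\partial_tU_N=\mathcal J\Pi_NE'(U_N),\qquad U_N(0)=\Pi_NU(0).$$
This is an ordinary differential equation in $\Pi_N(L^2\times L^2)$. It conserves $E$ because $\mathcal J$ is skew-symmetric. It conserves $M$ and $P$ because $E$ is invariant under phase rotations and translations.

Its Duhamel map is $\Pi_N$ composed with the previous one. These maps are uniform contractions on the same ball, and $\Pi_N$ tends strongly to the identity. Hence $U_N\to U$ in $C_t(H^{3/4}\times L^2)$ on the local existence interval.

The functionals $M$, $P$ and $E-\|\nabla u\|_2^2$ are continuous on $H^{3/4}\times L^2$. Therefore $M$ and $P$ are conserved. By weak lower semicontinuity, $u(t)\in H^1$ and $E(U(t))\le E(U(0))$. Solving backwards and using uniqueness gives equality.

Consequently $\|\nabla u(t)\|_2$ is continuous in $t$. Together with weak continuity, this shows that $U$ is continuous with values in $X$. Iterating the local argument completes the proof. ∎

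## References

[AS] P. Antonelli, C. Sparber, Existence of solitary waves in dipolar quantum gases, *Physica D* 240 (2011).

[BGHN] I. Bejenaru, Z. Guo, S. Herr, K. Nakanishi, Well-posedness and scattering for the Zakharov system in four dimensions, *Anal. PDE* 8 (2015).

[BJ] J. Bellazzini, L. Jeanjean, On dipolar quantum gases in the unstable regime, *SIAM J. Math. Anal.* 48 (2016).

[BR] D. J. Benney, G. J. Roskes, Wave instabilities, *Stud. Appl. Math.* 48 (1969).

[BC] J. Bourgain, J. Colliander, On wellposedness of the Zakharov system, *Int. Math. Res. Not.* (1996).

[CL] T. Cazenave, P.-L. Lions, Orbital stability of standing waves for some nonlinear Schrödinger equations, *Comm. Math. Phys.* 85 (1982).

[FLYY] L. Forcella, X. Luo, T. Yang, X. Yang, Standing waves for a Schrödinger system with three waves interaction, arXiv preprint (2022).

[GTV] J. Ginibre, Y. Tsutsumi, G. Velo, On the Cauchy problem for the Zakharov system, *J. Funct. Anal.* 151 (1997).

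[GM] L. Glangetas, F. Merle, Concentration properties of blow-up solutions and instability results for Zakharov equation in dimension two, *Comm. Math. Phys.* 160 (1994).

[GR] J. M. Gonçalves Ribeiro, Instability of symmetric stationary states for some nonlinear Schrödinger equations with an external magnetic field, *Ann. Inst. H. Poincaré Phys. Théor.* 54 (1991).

[GSS] M. Grillakis, J. Shatah, W. Strauss, Stability theory of solitary waves in the presence of symmetry I, II, *J. Funct. Anal.* 74 (1987), 94 (1990).

[GN] Z. Guo, K. Nakanishi, Global dynamics above the ground state energy for the 3D Zakharov system, arXiv:2608.14993.

[GNW] Z. Guo, K. Nakanishi, S. Wang, Global dynamics below the ground state energy for the Zakharov system in the 3D radial case, *Adv. Math.* 238 (2013).

[KRZ] E. A. Kuznetsov, A. M. Rubenchik, V. E. Zakharov, Soliton stability in plasmas and hydrodynamics, *Phys. Rep.* 142 (1986).

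[Kw] M. K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\mathbb R^n$, *Arch. Ration. Mech. Anal.* 105 (1989).

[Lio] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984).

[Li] J. Liu, Finite-time blow-up for radial negative-energy solutions of the Zakharov system in two and three dimensions, arXiv:2611.38976.

[LMS] H. Luong, N. J. Mauser, J.-C. Saut, On the Cauchy problem for the Zakharov–Rubenchik/Benney–Roskes system, *Commun. Pure Appl. Anal.* 17 (2018).

[Me] F. Merle, Blow-up results of virial type for Zakharov equations, *Comm. Math. Phys.* 175 (1996).

[Oh] M. Ohta, Stability of solitary waves for the Zakharov equations, in *Dynamical Systems and Applications*, World Scientific, 1995.

[Ol] F. Oliveira, Stability of the solitons for the one-dimensional Zakharov–Rubenchik equation, *Physica D* 175 (2003).

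[PSSW] G. C. Papanicolaou, C. Sulem, P.-L. Sulem, X. P. Wang, The focusing singularity of the Davey–Stewartson equations for gravity-capillary surface waves, *Physica D* 72 (1994).

[PS] G. Ponce, J.-C. Saut, Well-posedness for the Benney–Roskes/Zakharov–Rubenchik system, *Discrete Contin. Dyn. Syst.* 13 (2005).

[QC] J. R. Quintero, J. C. Cordero, Instability of the standing waves for a Benney–Roskes/Zakharov–Rubenchik system and blow-up for the Zakharov equations, *Discrete Contin. Dyn. Syst. Ser. B* 25 (2020).

[Ri] G. Rialland, Existence of traveling waves for the two-dimensional Zakharov system, arXiv:2603.12874.

[Sh] J. Shatah, Stable standing waves of nonlinear Klein–Gordon equations, *Comm. Math. Phys.* 91 (1983).

[So] N. Soave, Normalized ground states for the NLS equation with combined nonlinearities, *J. Differential Equations* 269 (2020).

[We1] M. I. Weinstein, Nonlinear Schrödinger equations and sharp interpolation estimates, *Comm. Math. Phys.* 87 (1983).

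[We2] M. I. Weinstein, Modulational stability of ground states of nonlinear Schrödinger equations, *SIAM J. Math. Anal.* 16 (1985).

[Wu] Y. Wu, Orbital stability of solitary waves of Zakharov system, *J. Math. Phys.* 35 (1994).

[Za] V. E. Zakharov, Collapse of Langmuir waves, *Sov. Phys. JETP* 35 (1972).

[ZR] V. E. Zakharov, A. M. Rubenchik, Nonlinear interaction of high-frequency and low-frequency waves, *J. Appl. Mech. Tech. Phys.* 13 (1972).
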